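\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Pe}{\mathsf{P}}
\newcommand{\De}{\mathsf{D}}

\title{Computability of the intrinsic multiplicity of sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The intrinsic multiplicity of a sofic shift is the least $k$ for which it is
an at most $k$-to-one image of a shift of finite type. We show that this
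number is computable, answering a question of Fiebig, Fiebig and Jonoska.
The proof gives a finite algebraic criterion which holds for all sofic shifts.
As an application we show that the intrinsic multiplicity depends only on the
Karoubi envelope of the syntactic semigroup. We also find the complexity of the
problem: deciding whether a labelled graph presents a shift of intrinsic
multiplicity at most $k$ is NEXPTIME-complete, already for $k=9$.
\end{abstract}

\maketitle

\section{Introduction}

The sofic shifts of Weiss \cite{wei} are the images of shifts of finite type
under factor maps, and the factor map may always be chosen so that its fibres
have bounded size. The least possible bound is the \emph{intrinsic
multiplicity} $m(\X)$ of the sofic shift $\X$. It equals $1$ exactly when $\X$
is of finite type. For the almost finite type (AFT) shifts of Marcus
\cite{marc} it can be read off from the Fischer cover, because Boyle, Kitchens
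and Marcus \cite{bkm} proved that every irreducible cover factors through that
one. They also proved that no other irreducible sofic shift has a cover with
this property, and Williams \cite{will1} found a sofic shift with infinitely
many non-conjugate minimal covers. In general, then, $m(\X)$ is a minimum over
an infinite family with no distinguished member.

Fiebig, Fiebig and Jonoska \cite{ffj} asked whether the intrinsic multiplicity
of an irreducible sofic shift is computable. They obtained sharp estimates for
it, improving on work of Williams \cite{will2}, but left the question open, and
to our knowledge it has remained so. In this paper we answer it affirmatively,
for reducible as well as irreducible shifts, and determine the complexity of
the associated decision problem.

One step of our proof resembles the argument by which Bates, Eilers and Pask
\cite[Section 4]{bep} show that the left Krieger cover of an irreducible
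strictly sofic AFT shift is reducible. They take a word which labels several
circuits, raise it to powers at which the predecessor sets repeat, and compare
the equally labelled paths which lead into these circuits. We consider powers
and circuits in an arbitrary, unknown cover, using one word for each idempotent of
a finite semigroup. The cover may be very large, but if it is at most
$k$-to-one then each word has circuits at no more than $k$ vertices. Counting
the paths between these vertices gives a bounded amount of data, and it turns
out that an equally good cover can be rebuilt from this data alone.

In Section \ref{sec:bg} we fix notation for covers and for the semigroups which
recognise a sofic shift. In Section \ref{sec:circuits} we study circuits in an
arbitrary cover, and show in Proposition \ref{prop:necessary} that a cover of
multiplicity at most $k$ gives rise to a finite family of matrices, which we
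call a $k$-model.

In Section \ref{sec:main} we prove the converse and deduce our main result,
Theorem \ref{thm:main}: $m(\X)$ is the least $k$ for which a $k$-model exists,
and both $m(\X)$ and an optimal cover can be computed. Cutting words at
idempotents, as we do there, is familiar from Tilson's Delay Theorem
\cite{til}, and Ramsey's theorem was used by Salo and T\"orm\"a \cite{st} to
decide whether a block map has a section. In Corollary \ref{cor:karoubi} we
show that $m(\X)$ is determined by the Karoubi envelope studied by Costa and
Steinberg \cite{cs}, and hence is invariant under flow equivalence and eventual
conjugacy.

In Section \ref{sec:hard} we show that our criterion places the problem in the
right complexity class. By Theorem \ref{thm:complete}, deciding whether
$m(\X)\le 9$ is complete for nondeterministic exponential time, and by
Corollary \ref{cor:np} it is NP-hard even when the Fischer cover is given. By
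contrast, whether $m(\X)=1$ can be decided from the Fischer cover in polynomial
time (see \cite{cf}). The reduction borrows two devices from automata theory:
an automaton which guesses an error in its input \cite{ms}, and lower bounds by
fooling sets \cite{bir}.

\section{Background} \label{sec:bg}

\subsection*{Sofic shifts and their covers}

Our general reference is \cite{lm}. Shift spaces are two-sided and nonempty,
$\B(\X)$ is the language of $\X\subseteq\A^{\mathbf Z}$, and $\A^+$ is the
semigroup of nonempty words over $\A$. We abbreviate shift of finite type to
SFT.

A \emph{labelled graph} $(E,\Lab)$ is a finite directed graph $E$, with vertex
set $E^0$ and edge set $E^1$, together with a map $\Lab:E^1\to\A$. Parallel
edges may have the same label. The labels of the bi-infinite paths form a sofic
shift $\X$, and $(E,\Lab)$ is a \emph{presentation} of $\X$. We always take
presentations to be \emph{essential}, so that every vertex emits and receives
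an edge. A word then lies in $\B(\X)$ if and only if it labels a path. We write
$p\xrightarrow{w}q$ if there is a path labelled $w$ from $p$ to $q$. A
\emph{circuit} is a nonempty path which ends where it begins.

\begin{dfn}
A \emph{cover} of a sofic shift $\X$ is a factor map $\pi:\Y\to\X$ with $\Y$ an
SFT. Its \emph{multiplicity} is $\sup_{x\in\X}|\pi^{-1}(x)|$. The
\emph{intrinsic multiplicity} $m(\X)$ is the least multiplicity of a cover of
$\X$.
\end{dfn}

\noindent
The labelling of a presentation $(E,\Lab)$ defines a cover by the edge shift of
$E$, whose multiplicity we denote by $m(E,\Lab)$. After passing to higher
blocks, every cover has this form up to a conjugacy of its domain (see
\cite[Section 3.2]{lm}). Thus $m(\X)$ is the minimum of $m(E,\Lab)$ over all
presentations of $\X$.

\begin{rmks} \label{rmk:basic}
\begin{itemize}
\item[(i)] A labelled graph is \emph{right-resolving} if the edges leaving each
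vertex have distinct labels. In such a graph, distinct bi-infinite paths with
the same label are at distinct vertices at all sufficiently early times, so
$m(E,\Lab)\le|E^0|$. Every sofic shift has a right-resolving presentation
\cite[Theorem 3.3.2]{lm}, and so $m(\X)$ is finite.

\item[(ii)] If $\X$ is irreducible, then $m(\X)$ is unchanged when only
irreducible covers are allowed, because some irreducible component of any
presentation already presents $\X$. Otherwise there would be a word
$u\in\B(\X)$ which labels no path inside any one of the components. If there
are $c$ components, then a word of $\B(\X)$ containing $c$ disjoint copies of
$u$ would label no path at all.
\end{itemize}
\end{rmks}

\subsection*{Semigroups and the Karoubi graph}

\begin{dfn}
Let $S$ be a finite semigroup with zero. A homomorphism $\varphi:\A^+\to S$
\emph{recognises} $\X$ if $S=\varphi(\A^+)\cup\{0\}$ and, for all $w\in\A^+$,
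we have $\varphi(w)\ne0$ if and only if $w\in\B(\X)$.
\end{dfn}

\begin{examples} \label{ex:semigroups}
\begin{itemize}
\item[(i)] Given a presentation $(E,\Lab)$ of $\X$, let $\varphi(w)$ be the
relation $\xrightarrow{w}$ on $E^0$. Relations are composed from left to right,
and $0$ is the empty relation. This homomorphism recognises $\X$, and its
semigroup has at most $2^{|E^0|^2}$ elements. For the left Krieger cover,
$\varphi(w)$ records the action of $w$ on predecessor sets which is used in
\cite{bep}.

\item[(ii)] Identify two words when they may be placed in exactly the same
contexts in $\B(\X)$, and let $0$ stand for the forbidden words. The result is
the \emph{syntactic semigroup} of $\X$, and the quotient map recognises $\X$
(see \cite[Section 3]{cs}).
\end{itemize}
\end{examples}

\begin{dfn}
The \emph{Karoubi graph} of $S$ has as vertices the nonzero idempotents of $S$.
It has an edge $\kappa=(e,s,f)$ from $e$ to $f$ for each $s\in S$ with
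$esf=s\ne0$. The \emph{value} of a path
$(e_0,s_1,e_1)\ldots(e_{n-1},s_n,e_n)$ is $s_1\cdots s_n$, which may be $0$.
\end{dfn}

\noindent
If we also allow $e$, $f$ and $s$ to be zero, and compose by
$(e,s,f)(f,t,g)=(e,st,g)$, then we obtain a category. When $S$ is the syntactic
semigroup of $\X$, this category is the \emph{Karoubi envelope} of $\X$.

\section{Circuits in an arbitrary cover} \label{sec:circuits}

We begin by illustrating why it is not enough to inspect the Fischer covers.
The phenomenon is not new (cf.\ \cite{will2,ffj}).

\begin{example}
Let $E$ have vertices $o,p_1,\ldots,p_n,q_1,\ldots,q_n$, with a loop labelled
$a$ at each $p_i$ and a loop labelled $b$ at each $q_i$. Add edges
\[
o\xrightarrow{\ell_I}p_i,\qquad p_i\xrightarrow{r_i}o,\qquad
o\xrightarrow{\ell'_i}q_i,\qquad q_i\xrightarrow{r'_I}o
\qquad(i\in I\subseteq\{1,\ldots,n\}).
\]
A bi-infinite path is determined by its label, except on an infinite tail which
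avoids $o$, where there are at most $n$ choices. Hence the shift $\X$ presented
by this graph has $m(\X)\le n^2$. On the other hand, the words $\ell_I$ are
intrinsically synchronising and have distinct follower sets. These are $2^n-1$
vertices of the right Fischer cover, each with a loop labelled $a$. By
symmetry, both Fischer covers of $\X$ have multiplicity at least $2^n-1$.
\end{example}

\begin{dfn}
Let $(E,\Lab)$ be a labelled graph. A word $w\in\A^+$ is \emph{stable} if the
relations $\xrightarrow{w}$ and $\xrightarrow{ww}$ on $E^0$ coincide. We put
\[
C(w)=\{c\in E^0 : c\xrightarrow{w}c\}.
\]
\end{dfn}

\noindent
Every nonempty word has a stable power, since every element of a finite
semigroup has an idempotent power. The next two lemmas say that paths may be
routed through the sets $C(w)$, and that there are few paths between these
sets.

\begin{lem} \label{lem:reroute}
If $w$ is stable and $p\xrightarrow{ww}q$, then there is $c\in C(w)$ with
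$p\xrightarrow{w}c\xrightarrow{w}q$.
\end{lem}

\begin{proof}
All positive powers of $w$ define the same relation, so there is a path from
$p$ to $q$ labelled $w^{|E^0|+2}$. Two of the $|E^0|+1$ vertices which it
visits between consecutive copies of $w$ are equal, say to $c$. Thus positive
powers of $w$ lead from $p$ to $c$, from $c$ to $c$ and from $c$ to $q$, and
each of them may be replaced by $w$.
\end{proof}

\begin{lem} \label{lem:count}
Suppose that $m(E,\Lab)\le k$ and $w,w',y\in\A^+$. Then $|C(w)|\le k$, and there
are at most $k$ paths labelled $y$ which begin in $C(w)$ and end in $C(w')$.
\end{lem}

\begin{proof}
Extend each such path by repeating a circuit labelled $w$ on the left and a
circuit labelled $w'$ on the right. Distinct paths give distinct preimages of
the point $\ldots ww.yw'w'\ldots$. In the same way, distinct vertices of $C(w)$
give distinct preimages of $\ldots ww.ww\ldots$.
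\end{proof}

\noindent
We now isolate the data which these lemmas provide. Write $\|M\|$ for the sum
of the entries of a nonnegative matrix $M$.

\begin{dfn} \label{def:model}
Let $S$ be a finite semigroup with zero and let $k\ge1$. A \emph{$k$-model} for
$S$ assigns an integer $d(e)\in\{1,\ldots,k\}$ to each vertex $e$ of the Karoubi
graph, and a $d(e)\times d(f)$ matrix $M(\kappa)$ of nonnegative integers to
each edge $\kappa=(e,s,f)$, so that for every path $\kappa_1\ldots\kappa_n$
with $n\geq1$:
\begin{itemize}
\item[(M1)] $M(\kappa_1)\cdots M(\kappa_n)=0$ if and only if the path has value
$0$;
\item[(M2)] $\|M(\kappa_1)\cdots M(\kappa_n)\|\le k$.
\end{itemize}
\end{dfn}

\noindent
We do not require $M$ to respect composition: two paths with the same endpoints
and the same value may have different matrices.

\begin{prop} \label{prop:necessary}
Let $\varphi:\A^+\to S$ recognise $\X$. If $m(\X)\le k$, then $S$ has a
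$k$-model.
\end{prop}

\begin{proof}
Let $(E,\Lab)$ be a presentation of $\X$ with $m(E,\Lab)\le k$. For each nonzero
idempotent $e$ choose a word $w_e$ with $\varphi(w_e)=e$. Replacing $w_e$ by a
power, we may assume that it is stable. Since $w_ew_e\in\B(\X)$, Lemmas
\ref{lem:reroute} and \ref{lem:count} show that $d(e):=|C(w_e)|$ lies between
$1$ and $k$. For each edge $\kappa=(e,s,f)$ choose $u_\kappa$ with
$\varphi(u_\kappa)=s$. For $p\in C(w_e)$ and $q\in C(w_f)$ let
$M(\kappa)_{pq}$ be the number of paths labelled $w_eu_\kappa w_f$ from $p$ to
$q$.

Consider a path with edges $\kappa_i=(e_{i-1},s_i,e_i)$, $1\le i\le n$, and put
\[
y=(w_{e_0}u_{\kappa_1}w_{e_1})(w_{e_1}u_{\kappa_2}w_{e_2})\cdots
(w_{e_{n-1}}u_{\kappa_n}w_{e_n}).
\]
Then $\|M(\kappa_1)\cdots M(\kappa_n)\|$ counts the paths labelled $y$ which
begin in $C(w_{e_0})$ and are in $C(w_{e_i})$ at the end of the $i$th bracket
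for every $i$. Hence (M2) follows from Lemma \ref{lem:count}.

We have $\varphi(y)=\varphi(w_{e_0}yw_{e_n})=s_1\cdots s_n$. If this is $0$,
then no path is labelled $y$. If it is not, then some path is labelled
$w_{e_0}yw_{e_n}$. Applying Lemma \ref{lem:reroute} to each of the $n+1$
disjoint subwords $w_{e_i}w_{e_i}$, and then discarding the first and last
factors, we obtain a path of the kind being counted. This proves (M1).
\end{proof}

\section{The intrinsic multiplicity of a sofic shift is computable}
\label{sec:main}

To recover a cover from a model we need a local rule which converts a sequence
into a path in the Karoubi graph, in such a way that both allowed and forbidden
words are detected. The minimal idempotent subwords of the sequence provide
such a rule.

Let $\varphi:\A^+\to S$ recognise $\X$. There is an integer $R$, computable
from $|S|$, such that every word $a_1\ldots a_R$ has a nonempty subword whose
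image is idempotent (possibly zero). Indeed, colour the pair $i<j$ in
$\{0,\ldots,R\}$ by $\varphi(a_{i+1}\ldots a_j)$. For large $R$, Ramsey's
theorem gives a monochromatic triangle, and its colour is idempotent.

\begin{dfn}
Let $x\in\A^{\mathbf Z}$ and write $x_{[a,b)}=x_a\ldots x_{b-1}$. A nonempty
interval $[a,b)$ is \emph{critical} for $x$ if $\varphi(x_{[a,b)})$ is
idempotent and no nonempty proper subinterval has this property.
\end{dfn}

\begin{lem} \label{lem:critical}
The critical intervals of $x\in\A^{\mathbf Z}$ can be listed as $[a_j,b_j)$,
$j\in\mathbf Z$, with $(a_j)$ and $(b_j)$ strictly increasing, $b_j-a_j\le R$
and $b_{j+1}-b_j\le R$. Put
\[
e_j=\varphi(x_{[a_j,b_j)}),\qquad s_j=\varphi(x_{[a_j,b_{j+1})}).
\]
Then $e_js_je_{j+1}=s_j$, and for all $i<j$ we have
\begin{equation} \label{eq:telescope}
s_is_{i+1}\cdots s_{j-1}=\varphi(x_{[a_i,b_j)}).
\end{equation}
\end{lem}

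\begin{proof}
Every interval of length $R$ contains a critical interval, and no critical
interval contains another. Hence critical intervals have length at most $R$,
and their left and right endpoints are strictly ordered in the same way. Since
$[b_j,b_j+R)$ contains a critical interval, $b_{j+1}\le b_j+R$.

For $i<j$ the word $x_{[a_i,b_j)}$ begins with $x_{[a_i,b_i)}$ and ends with
$x_{[a_j,b_j)}$. Its image is therefore unchanged by multiplication by $e_i$ on
the left or by $e_j$ on the right. In particular $e_js_je_{j+1}=s_j$. Moreover
\[
\varphi(x_{[a_i,b_j)})\,s_j
=\varphi(x_{[a_i,b_j)})\,e_j\,\varphi(x_{[b_j,b_{j+1})})
=\varphi(x_{[a_i,b_{j+1})}),
\]
and \eqref{eq:telescope} follows by induction on $j$.
\end{proof}

\begin{prop} \label{prop:sufficient}
Let $\varphi:\A^+\to S$ recognise $\X$. From a $k$-model for $S$ one can
construct a cover of $\X$ of multiplicity at most $k$.
\end{prop}

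\begin{proof}
Let $G$ be the directed graph with vertices $(e,p)$, $1\le p\le d(e)$, which
for each $\kappa=(e,s,f)$ has $M(\kappa)_{pq}$ edges from $(e,p)$ to $(f,q)$.
We say that these edges lie \emph{over} $\kappa$. The number of paths of $G$
over $\kappa_1\ldots\kappa_n$ is $\|M(\kappa_1)\cdots M(\kappa_n)\|$.

Let $\mathsf Z\supseteq\X$ consist of the sequences all of whose subwords of
length $2R$ lie in $\B(\X)$. For $x\in\mathsf Z$ the elements $e_j,s_j$ of Lemma
\ref{lem:critical} are nonzero, so the triples $\kappa_j=(e_j,s_j,e_{j+1})$ form
a bi-infinite path in the Karoubi graph. Let $\Y$ be the set of pairs $(x,y)$
with $x\in\mathsf Z$ and $y\in(G^1\cup\{\square\})^{\mathbf Z}$ such that
\begin{itemize}
\item[(a)] $y_t=\square$ whenever $t$ is not one of the $b_j$;
\item[(b)] each $y_{b_j}$ is an edge over $\kappa_j$, and it ends where
$y_{b_{j+1}}$ begins.
\end{itemize}
Whether an interval is critical depends only on the word which $x$ shows there.
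Hence $x_{[t-R,t+R)}$ determines whether $t=b_j$ for some $j$ and, if so, it
determines $\kappa_j$ and $b_{j+1}-t$. So $\Y$ is defined by one condition on
the coordinates in $[t-R,t+R]$, imposed at every $t$, and is an SFT.

Let $\pi(x,y)=x$. The fibre of $\pi$ over $x\in\mathsf Z$ is in bijection with
the set of bi-infinite paths of $G$ over $(\kappa_j)$. If $x\notin\X$, then
$x_{[a_i,b_j)}\notin\B(\X)$ for some $i<j$. By \eqref{eq:telescope} and (M1)
there is no path over $\kappa_i\ldots\kappa_{j-1}$, so the fibre is empty. If
$x\in\X$, then by \eqref{eq:telescope}, (M1) and (M2) there are between $1$ and
$k$ paths over $\kappa_i\ldots\kappa_{j-1}$ for all $i<j$. The fibre is then
nonempty by compactness. It has at most $k$ elements, since $k+1$ distinct
bi-infinite paths would already be distinct on some finite interval. Thus
$\pi:\Y\to\X$ is the required cover.
\end{proof}

\noindent
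We can now answer the question of \cite{ffj}.

\begin{thm} \label{thm:main}
Let $\X$ be a sofic shift and let $\varphi:\A^+\to S$ recognise $\X$. Then
$m(\X)$ is the least $k$ for which $S$ has a $k$-model. There is an algorithm
which, given any presentation of $\X$, computes $m(\X)$ and a cover of $\X$ of
multiplicity $m(\X)$.
\end{thm}

\begin{proof}
The first statement is the combination of Propositions \ref{prop:necessary} and
\ref{prop:sufficient}.

Given a presentation, compute $S$ as in Examples \ref{ex:semigroups} (i), and
fix $k$. A $k$-model consists of at most $|S|^3$ matrices, of size at most
$k\times k$, with entries in $\{0,\ldots,k\}$. So there are finitely many
candidates. To test a candidate, attach to each path of the Karoubi graph the
quadruple formed by its two endpoints, its value and its matrix. Generate these
quadruples by starting from the edges and appending one edge at a time, and
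reject as soon as (M1) or (M2) fails. At most $|S|^3(k+1)^{k^2}$ quadruples
satisfy (M2), so after finitely many steps we either reject or find that no new
quadruple arises, in which case the candidate is a model.

Do this for $k=1,2,\ldots$. By Remarks \ref{rmk:basic} (i) a model is eventually
found, and Proposition \ref{prop:sufficient} turns the first one into an optimal
cover.
\end{proof}

\noindent
Costa and Steinberg \cite{cs} proved that two sofic shifts have equivalent
Karoubi envelopes if they are flow equivalent, and also if they are
\emph{eventually conjugate}, that is, if their $n$th powers are conjugate for
all large $n$.

\begin{cor} \label{cor:karoubi}
Sofic shifts with equivalent Karoubi envelopes have the same intrinsic
multiplicity. In particular, the intrinsic multiplicity is invariant under flow
equivalence and under eventual conjugacy.
\end{cor}

\begin{proof}
Let $F$ be an equivalence from the Karoubi envelope of $\X$ to that of $\X'$.
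Since $F$ is fully faithful, a morphism $\kappa$ is zero if and only if
$F(\kappa)$ is zero (see \cite[Section 2.3]{cs}). Hence $F$ maps one Karoubi
graph into the other, and a path has value $0$ exactly when its image does. If
$(d,M)$ is a $k$-model for the syntactic semigroup of $\X'$, then
$(d\circ F,M\circ F)$ is one for that of $\X$. So $m(\X)\le m(\X')$ by Theorem
\ref{thm:main}, and equality follows by symmetry.
\end{proof}

\section{The complexity of the intrinsic multiplicity} \label{sec:hard}

The algorithm above searches through objects of exponential size. We show that
the problem is as hard as any such search. The following example contains the
mechanism by which a cover stores a truth value.

\begin{example} \label{ex:switch}
Consider the shift generated by the words $\ell_pa^tr_p$, $\ell_pa^tr_q$ and
$\ell_qa^tr_q$, $t\ge0$. To present it, take vertices $o,p,q$, and for
$\alpha\in\{p,q\}$ take edges
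$o\xrightarrow{\ell_\alpha}\alpha\xrightarrow{a}\alpha\xrightarrow{r_\alpha}o$.
One more edge is needed, and it may be either $p\xrightarrow{r_q}o$ or
$o\xrightarrow{\ell_p}q$. With the first choice $\ldots aar_q$ has two
representatives and $\ell_paa\ldots$ has one. With the second choice these
numbers are exchanged.
\end{example}

\subsection*{Coded formulas}

We use the theorem that \textsc{Succinct 3SAT} is NEXPTIME-complete
(\cite{py}, see \cite[Section 20.1]{pap}). In this problem one is given a
Boolean circuit which computes the three literals of a clause from the binary
index of that clause, and must decide whether the formula so described is
satisfiable.

\begin{dfn}
A \emph{coded formula} $\Phi$ consists of integers $n,h\ge1$, written in unary,
two disjoint sets $\Cl^+,\Cl^-\subseteq\{0,1\}^n$, each given as the solution
set of a formula in conjunctive normal form, and three maps
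$\xi_1,\xi_2,\xi_3:\{0,1\}^n\to\{0,1\}^h$, each of which reads off $h$ specified
coordinates. A map $\theta:\{0,1\}^h\to\{0,1\}$ \emph{satisfies} $\Phi$ if each
$v\in\Cl^+$ has $\theta(\xi_i(v))=1$ for some $i$, and each $v\in\Cl^-$ has
$\theta(\xi_i(v))=0$ for some $i$.
\end{dfn}

\begin{lem} \label{lem:coded}
Satisfiability of coded formulas is NEXPTIME-hard.
\end{lem}

\begin{proof}
In an instance of \textsc{Succinct 3SAT} regard the literals $x$ and $\bar x$ as
separate variables, so that all clauses become positive. For each $x$ add the
negative clause $\neg x\vee\neg\bar x\vee\neg\bar x$. This does not affect
satisfiability. In polynomial time we obtain a circuit which computes the three
variables of a clause from its sign and its index. Let $v$ list values for the
inputs and gates of this circuit, let $\Cl^\pm$ be the set of correct lists with
sign $\pm$, and let $\xi_i$ read off the $i$th output variable. Correctness is a
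conjunction of one condition for each gate, and so has a conjunctive normal form
of polynomial size.
\end{proof}

\subsection*{The shift of a coded formula}

Let $Q$ be the disjoint union of the three seven-element sets
\[
Q_a=\{p_1,p_2,p_3,q_1,q_2,q_3,g\},\qquad Q_{b_\pm}=\{u_1^\pm,\ldots,u_7^\pm\}.
\]
From now on $i$ and $j$ range over $\{1,2,3\}$. Let $\Gamma$ be the set of
letters in the first column of the table below. For $\gamma\in\Gamma$ let
$N(\gamma)$ be the $Q\times Q$ zero-one matrix whose nonzero entries are given by
the arrows in the second column. For $v,v'\in\{0,1\}^n$ call $(v,\gamma,v')$
\emph{legal} if the condition in the third column holds.
\[
\begin{array}{c|l|l}
\gamma & N(\gamma) & (v,\gamma,v')\text{ is legal}\\ \hline
a & \alpha\to\alpha\quad(\alpha\in Q_a) & v=v'\\
b_\pm & \alpha\to\alpha\quad(\alpha\in Q_{b_\pm}) & \text{always}\\
\tau_{ij} & p_i\to p_j,\ q_i\to q_j & \xi_i(v)=\xi_j(v')\\
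t_+ & p_i\to u_i^+,\ q_i\to u_i^+\ (\text{all }i),\ g\to u_4^+,\ g\to u_5^+
& v\in\Cl^+\\
t_- & u_i^-\to p_i\ (\text{all }i),\ u_4^-\to g,\ u_5^-\to g & v'\in\Cl^-
\end{array}
\]
Let $J_i$ be the matrix unit at position $(p_i,q_i)$, and put
$T=I+J_1+J_2+J_3$.

Introduce letters $\ell_\alpha$ and $r_\alpha$ for $\alpha\in Q\cup\{\bot\}$. A
\emph{segment} is a word
\[
\ell_\alpha\,v_0\,\gamma_1v_1\ldots\gamma_lv_l\,r_\beta
\qquad(l\ge0,\ v_s\in\{0,1\}^n,\ \gamma_s\in\Gamma).
\]
It is \emph{faulty} if one of its triples $(v_{s-1},\gamma_s,v_s)$ is illegal.
It is \emph{accepted} if it is faulty, or if $\alpha,\beta\in Q$ and
$(N(\gamma_1)\cdots N(\gamma_l)T)_{\alpha\beta}\ne0$. Let $\X_\Phi$ be the shift
whose language consists of the subwords of concatenations of accepted segments.
Its alphabet does not depend on $\Phi$.

\begin{lem} \label{lem:small}
An irreducible presentation of $\X_\Phi$ can be constructed from $\Phi$ in
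polynomial time.
\end{lem}

\begin{proof}
A \emph{subcube} is a nonempty subset of $\{0,1\}^n$ defined by fixing some
coordinates. A \emph{track} for a subcube is a chain of $n+1$ vertices, with one
or two edges from each to the next, whose paths of length $n$ spell the elements
of the subcube. Edges into a track will enter its first vertex, and edges out of
it will leave its last vertex.

Take a vertex $o$, and a track for $\{0,1\}^n$ for each element of
$Q\cup\{\Pe,\De\}$. (The symbols $\Pe$ and $\De$ signify that a fault is pending
or has been detected.) For $\alpha,\beta\in Q$ add edges
$o\xrightarrow{\ell_\alpha}\alpha$, $\alpha\xrightarrow{\gamma}\beta$ when
$N(\gamma)_{\alpha\beta}=1$, and $\alpha\xrightarrow{r_\beta}o$ when
$T_{\alpha\beta}=1$. For all $\alpha\in Q\cup\{\bot\}$ and $\gamma\in\Gamma$ add
$o\xrightarrow{\ell_\alpha}\Pe\xrightarrow{\gamma}\Pe$ and
$\De\xrightarrow{\gamma}\De\xrightarrow{r_\alpha}o$.

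A triple is illegal either because two specified bits differ or because a clause
defining $\Cl^\pm$ fails. So the illegal triples form a nonempty union of
polynomially many sets $Z\times\{\gamma\}\times Z'$ with $Z,Z'$ subcubes. For
each of these, add tracks for $Z$ and $Z'$ joined by an edge labelled $\gamma$.
Give the first a copy of each edge into $\Pe$, and the second a copy of each
edge out of $\De$. The resulting graph is irreducible, and the labels of its
first-return circuits at $o$ are exactly the accepted segments.
\end{proof}

\begin{prop} \label{prop:upper}
If $\Phi$ is satisfiable, then $m(\X_\Phi)\le9$.
\end{prop}

\begin{proof}
Let $\theta$ satisfy $\Phi$. We make the choice of Example \ref{ex:switch}
according to $\theta$, which amounts to a change of basis. Put
\[
T_v=I+\sum_i\theta(\xi_i(v))J_i,\qquad
T'_v=T_v^{-1}T=I+\sum_i\bigl(1-\theta(\xi_i(v))\bigr)J_i,
\]
and for a legal triple put $N_\theta(v,\gamma,v')=T_v^{-1}N(\gamma)T_{v'}$. From
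the table we find the following.
\begin{itemize}
\item If $\gamma$ is $a$, $b_\pm$ or $\tau_{ij}$, then
$N_\theta(v,\gamma,v')=N(\gamma)$.
\item $N_\theta(v,t_+,v')$ is obtained from $N(t_+)$ by deleting $p_i\to u_i^+$
whenever $\theta(\xi_i(v))=1$.
\item $N_\theta(v,t_-,v')$ is obtained from $N(t_-)$ by adding $u_i^-\to q_i$
whenever $\theta(\xi_i(v'))=1$.
\end{itemize}
These are all zero-one matrices. Since $\|N(t_+)\|=8$, $\|N(t_-)\|=5$ and
$\theta$ satisfies $\Phi$, each of them has entry sum at most $7$.

Define a graph $H_\theta$, labelled by words, with vertices $o$ and $(v,\alpha)$
for $v\in\{0,1\}^n$ and $\alpha\in Q\cup\{\Pe,\De\}$. Its edges are as follows,
where matrix entries are only used with indices in $Q$.
\begin{itemize}
\item The word $\ell_\alpha v$ leads from $o$ to $(v,\Pe)$, and to $(v,\beta)$
if $(T_v)_{\alpha\beta}=1$.
\item The letter $r_\beta$ leads to $o$ from $(v,\De)$, and from $(v,\alpha)$ if
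$(T'_v)_{\alpha\beta}=1$.
\item If $(v,\gamma,v')$ is legal, then $\gamma v'$ leads from $(v,\Pe)$ to
$(v',\Pe)$, from $(v,\De)$ to $(v',\De)$, and from $(v,\alpha)$ to $(v',\beta)$
if $N_\theta(v,\gamma,v')_{\alpha\beta}=1$.
\item If $(v,\gamma,v')$ is illegal, then $\gamma v'$ leads from both $(v,\Pe)$
and $(v,\De)$ to $(v',\De)$.
\end{itemize}
Subdividing the edges gives a labelled graph. The label of a bi-infinite path
determines when it visits the original vertices, namely before each letter other
than $0$ and $1$, and it determines their first coordinates. So we may count
paths before subdividing.

Let $v_0\gamma_1v_1\ldots\gamma_lv_l$ have only legal triples, and let $\Pi$ be
the product of their matrices $N_\theta$. Then
\begin{equation} \label{eq:basis}
T_{v_0}\,\Pi\,T'_{v_l}=N(\gamma_1)\cdots N(\gamma_l)\,T .
\end{equation}
Each row of $N(\gamma_1)\cdots N(\gamma_l)$ is zero, a unit vector, or the
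indicator of $\{u_4^+,u_5^+\}$, so the right hand side is a zero-one matrix. A
faulty segment labels just one path from $o$ to $o$, which moves from $\Pe$ to
$\De$ at the first illegal triple. Together with \eqref{eq:basis}, this shows
that each accepted segment labels exactly one first-return circuit at $o$, and
that there are no other such circuits. As $H_\theta$ is irreducible, it presents
$\X_\Phi$.

We next bound the matrices $\Pi$, $T_{v_0}\Pi$ and $\Pi T'_{v_l}$ for $l\ge1$.
They are dominated entrywise by \eqref{eq:basis}, so they are zero-one matrices.
Partition $Q$ into \emph{cells}: the sets $\{p_i,q_i\}$, the sets
$\{u_4^\pm,u_5^\pm\}$, and singletons. The arrows of each matrix $N_\theta$,
$T_v$ and $T'_v$ induce a partial injection on the cells, and hence so do those
of any product. Therefore
\begin{equation} \label{eq:two}
\text{rows of }T_{v_0}\Pi\text{ and columns of }\Pi T'_{v_l}
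\text{ have sum at most }2 .
\end{equation}
We also have $\|\Pi\|\le7$. If some $\gamma_s$ is a $\tau_{ij}$, then $\Pi$ is
supported on one pair of cells and $\|\Pi\|\le4$. If not, and $\Pi\ne0$, then
$\gamma_1\ldots\gamma_l$ is a subword of a word in $b_-^*t_-a^*t_+b_+^*$. It
cannot contain both $t_-$ and $t_+$, since a legal $a$ does not change $v$ and
$\Cl^+\cap\Cl^-=\emptyset$. So at most one factor of $\Pi$ is not a diagonal
projection, and $\Pi$ is dominated by one of its factors.

Now let $x\in\X_\Phi$. Between visits to $o$, the second coordinate of a path
stays in $Q$ or stays in $\{\Pe,\De\}$. In the latter case each state determines
the next, so as in Remarks \ref{rmk:basic} (i) there are at most two such paths
with a given infinite label. If $x$ contains no letter $\ell_\alpha$ or
$r_\beta$, then it therefore has at most $7+2$ preimages.

Otherwise $x$ is a concatenation of accepted segments, each with a unique
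representative, together with at most one left-infinite piece ending in some
$r_\beta$ and at most one right-infinite piece beginning with some
$\ell_\alpha$. The right-infinite piece has one representative through $\Pe$,
and at most two through $Q$ by \eqref{eq:two}. If the left-infinite piece has
only legal triples, then it has one representative through $\De$ and at most two
through $Q$. If it has an illegal triple, then it has at most two
representatives, since none passes through $Q$. Hence $x$ has at most $3\cdot3$
preimages.
\end{proof}

\subsection*{Reading an assignment from a cover}

For the converse we must deal with arbitrary covers, and we return to the
circuits of Section \ref{sec:circuits}.

Put $\widehat Q=Q\cup\{\bot,\top\}$. For $v\in\{0,1\}^n$, with bitwise complement
$\bar v$, define words
\[
\lambda^v_\alpha=\ell_\alpha v,\quad \rho^v_\alpha=r_\alpha\quad(\alpha\ne\top),
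\qquad \lambda^v_\top=\ell_\bot\bar v\,a\,v,\quad \rho^v_\top=a\,\bar v\,r_\bot .
\]
The two words indexed by $\top$ serve to make a segment faulty. For
$\gamma\in\Gamma$ let $\Rel(\gamma)\subseteq\widehat Q\times\widehat Q$ consist
of all pairs with a coordinate $\top$, together with the positions of the
nonzero entries of $N(\gamma)T$. These positions are
\[
\begin{array}{c|l}
a & (\alpha,\alpha)\text{ for }\alpha\in Q_a,\ (p_i,q_i)\text{ for all }i\\
b_\pm & (\alpha,\alpha)\text{ for }\alpha\in Q_{b_\pm}\\
\tau_{ij} & (p_i,p_j),\ (p_i,q_j),\ (q_i,q_j)\\
t_+ & (p_i,u_i^+),\ (q_i,u_i^+)\text{ for all }i,\ (g,u_4^+),\ (g,u_5^+)\\
t_- & (u_i^-,p_i),\ (u_i^-,q_i)\text{ for all }i,\ (u_4^-,g),\ (u_5^-,g).
\end{array}
\]
In particular, $\bot$ is only ever paired with $\top$. Suppose that
$y=\gamma_1v_1\ldots\gamma_lv_l$ with $v_l=v'$, that all triples of $vy$ are
legal, and that $N(\gamma_1)\cdots N(\gamma_l)=N(\gamma)$. If $z$ is empty or an
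accepted segment, then by the definition of $\X_\Phi$
\begin{equation} \label{eq:context}
z\,\lambda^v_\alpha\,y\,\rho^{v'}_\beta\,z\in\B(\X_\Phi)
\iff(\alpha,\beta)\in\Rel(\gamma).
\end{equation}

\begin{prop} \label{prop:lower}
If $m(\X_\Phi)\le9$, then $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
Let $(E,\Lab)$ be a presentation of $\X_\Phi$ with $m(E,\Lab)\le9$. For
$\delta\in\{a,b_+,b_-\}$ and $v\in\{0,1\}^n$ fix a stable power $w(\delta,v)$ of
the word $\delta v$.

\smallskip\noindent
\emph{Step 1: naming the vertices on circuits.}
Let $z$ be empty or an accepted segment, and let $w=w(\delta,v)$. For
$c\in C(w)$ put
\begin{align*}
\operatorname{In}_w(c)&=\{\alpha\in\widehat Q:
\text{a path labelled }z\lambda^v_\alpha w\text{ ends at }c\},\\
\operatorname{Out}_w(c)&=\{\beta\in\widehat Q:
\text{a path labelled }w\rho^v_\beta z\text{ begins at }c\}.
\end{align*}
By \eqref{eq:context} and Lemma \ref{lem:reroute}, $\Rel(\delta)$ is the union of
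the rectangles $\operatorname{In}_w(c)\times\operatorname{Out}_w(c)$. No
rectangle contained in $\Rel(\delta)$ contains two of the nine pairs
\[
(\alpha,\alpha)\quad(\alpha\in Q_\delta),\qquad(\top,\bot),\qquad(\bot,\top).
\]
Since $|C(w)|\le9$ by Lemma \ref{lem:count}, each of these pairs lies in the
rectangle of exactly one vertex, and this accounts for all of $C(w)$. Write
$[\alpha]_w$ for the vertex belonging to $(\alpha,\alpha)$, and call the other
two vertices \emph{exceptional}. From the description of $\Rel(\delta)$ we get
\begin{equation} \label{eq:inout}
\operatorname{In}_w([\alpha]_w)\cap Q=\{\alpha\}
=\operatorname{Out}_w([\alpha]_w)\cap Q ,
\end{equation}
except that, when $\delta=a$, the set $\operatorname{In}_w([q_i]_w)$ may also
contain $p_i$, and $\operatorname{Out}_w([p_i]_w)$ may also contain $q_i$. For an
exceptional vertex, one of the two sets contains $\bot$ and the other is
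$\{\top\}$.

\smallskip\noindent
\emph{Step 2: the choice of $z$.}
Fix any $v^\circ$, put $w^\circ=w(a,v^\circ)$, and let $c^\circ=[g]_{w^\circ}$ be
the vertex given by Step 1 with $z$ empty. From now on we use Step 1 with the
accepted segment
\[
z=\ell_g\,v^\circ\,w^\circ w^\circ\,r_g .
\]
By Lemma \ref{lem:reroute} and the definition of $c^\circ$, every path labelled
$z$ may be replaced by one with the same label and endpoints which visits
$c^\circ$ between the two copies of $w^\circ$. It follows that, for any word $y$,
two paths labelled $zyz$ agree on $y$. Otherwise we would obtain two distinct
circuits at $c^\circ$ with the same label, and by concatenating them freely we
would find a point with infinitely many preimages.

\smallskip\noindent
\emph{Step 3: bridges.}
We consider three situations:
\begin{itemize}
\item[(A)] $w=w(a,v)$, $\gamma=\tau_{ij}$, $w'=w(a,v')$, where
$\xi_i(v)=\xi_j(v')$;
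\item[(B)] $w=w(a,v)$, $\gamma=t_+$, $w'=w(b_+,v')$, where $v'=v\in\Cl^+$;
\item[(C)] $w=w(b_-,v)$, $\gamma=t_-$, $w'=w(a,v')$, where $v'=v\in\Cl^-$.
\end{itemize}
In each of them, a \emph{bridge} is a path labelled $w\gamma v'w'$ from a vertex
$c\in C(w)$ to a vertex $c'\in C(w')$. It \emph{carries} the pairs in
$\operatorname{In}_w(c)\times\operatorname{Out}_{w'}(c')$. By
\eqref{eq:context}, applied to $y=ww\gamma v'w'w'$, and Lemma \ref{lem:reroute},
the pairs carried by some bridge are exactly those of $\Rel(\gamma)$. By Step 2
no pair is carried by two bridges, and by Lemma \ref{lem:count} there are at most
nine bridges.

A bridge which carries a pair $(\alpha,\beta)\in Q\times Q$ has no exceptional
endpoint. Indeed, neither $\operatorname{In}_w(c)$ nor
$\operatorname{Out}_{w'}(c')$ is $\{\top\}$, and neither contains $\bot$, because
$(\bot,\beta)$ and $(\alpha,\bot)$ are not in $\Rel(\gamma)$. For the same reason
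such a bridge carries neither $(\top,\bot)$ nor $(\bot,\top)$. These two pairs
need separate bridges, since $(\bot,\bot)\notin\Rel(\gamma)$. Hence \emph{at most
seven bridges carry pairs in $Q\times Q$.}

\smallskip\noindent
\emph{Step 4: the assignment.}
With $w=w(a,v)$, say that $(v,i)$ has \emph{type $1$} if
$p_i\in\operatorname{In}_w([q_i]_w)$, and \emph{type $0$} if
$q_i\in\operatorname{Out}_w([p_i]_w)$. The pair $(p_i,q_i)$ lies in one of the
rectangles of Step 1, so $(v,i)$ has at least one type.

Suppose that $\xi_i(v)=\xi_j(v')$, and consider situation (A). No bridge joins
$[q_i]_w$ to $[p_j]_{w'}$, since $(q_i,p_j)\notin\Rel(\tau_{ij})$. By
\eqref{eq:inout} and its stated exceptions, the bridge carrying $(p_i,p_j)$
therefore joins $[p_i]_w$ to $[p_j]_{w'}$, and the bridge carrying $(q_i,q_j)$
joins $[q_i]_w$ to $[q_j]_{w'}$. If $(v,i)$ had type $1$ and $(v',j)$ had type
$0$, then these two distinct bridges would both carry $(p_i,q_j)$, which is
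impossible.

Taking $(v',j)=(v,i)$ shows that each $(v,i)$ has exactly one type. The general
case then shows that this type depends only on $\xi_i(v)$. Let
$\theta(\xi_i(v))$ be the type of $(v,i)$, and define $\theta$ arbitrarily
elsewhere.

\smallskip\noindent
\emph{Step 5: the clauses.}
Suppose that $v\in\Cl^+$ and that no $(v,i)$ has type $1$. In situation (B), the
sets $\operatorname{In}_w(c)\cap Q$ and $\operatorname{Out}_{w'}(c')\cap Q$ are
then singletons for all non-exceptional $c$ and $c'$. So the eight pairs of
$\Rel(t_+)\cap(Q\times Q)$ need eight different bridges, contrary to Step 3.

Suppose that $v\in\Cl^-$ and that no $(v,i)$ has type $0$. In situation (C) the
same sets are again singletons, and the eight pairs of $\Rel(t_-)\cap(Q\times Q)$
give the same contradiction. Thus $\theta$ satisfies $\Phi$.
\end{proof}

\begin{thm} \label{thm:complete}
Given a labelled graph presenting a shift $\X$, and an integer $k$ in unary, it
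is NEXPTIME-complete to decide whether $m(\X)\le k$. This remains true for $k=9$
and irreducible graphs over a fixed alphabet.
\end{thm}

\begin{proof}
The semigroup $S$ of Examples \ref{ex:semigroups} (i) has at most $2^{|E^0|^2}$
elements and can be computed in exponential time. Guess a candidate $k$-model,
and test it as in the proof of Theorem \ref{thm:main}. This takes time polynomial
in $|S|$ and $(k+1)^{k^2}$, so the problem is in NEXPTIME. Hardness follows from
Lemmas \ref{lem:coded} and \ref{lem:small} and Propositions \ref{prop:upper} and
\ref{prop:lower}.
\end{proof}

\begin{cor} \label{cor:np}
Given the right (or left) Fischer cover of an irreducible sofic shift $\X$, it is
NP-hard to decide whether $m(\X)\le9$.
\end{cor}

\begin{proof}
Take an ordinary instance of \textsc{3SAT}, and make its clauses positive or
negative as in Lemma \ref{lem:coded}. Write a clause as a sign bit followed by
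the binary names of its three variables. Then $2^n$ is polynomial in the size of
the instance, so we obtain a coded formula $\Phi$, and the graph $H_\theta$ for
$\theta\equiv0$, in polynomial time. The proof that $H_\theta$ presents $\X_\Phi$
did not use that $\theta$ satisfies $\Phi$.

Apply the subset construction to the subdivided graph, starting from $\{o\}$ and
keeping only nonempty subsets. A subset consisting of original vertices is either
$\{o\}$ or is contained in some $\{v\}\times(Q\cup\{\Pe,\De\})$. Every other
subset is reached from one of these by one letter followed by fewer than $n$
bits. So $O(4^n)$ subsets arise. Each of them leads back to $\{o\}$, because every
edge labelled by an $r_\beta$ ends at $o$. We thus obtain an irreducible
right-resolving presentation in polynomial time, and merging vertices with equal
follower sets gives the right Fischer cover in polynomial time (see
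\cite[Sections 3.3 and 3.4]{lm}). The result follows from Propositions
\ref{prop:upper} and \ref{prop:lower}. For the left Fischer cover, reverse all
edges; this does not change the intrinsic multiplicity.
\end{proof}

\begin{rmks}
\begin{itemize}
\item[(i)] By Theorem \ref{thm:complete} and the time hierarchy theorem, no
algorithm computes $m(\X)$ from an arbitrary presentation in polynomial time.
This conclusion is unconditional.

\item[(ii)] We have not tried to minimise the constant $9$, and we do not know
the least $k$ for which Theorem \ref{thm:complete} holds. Nor do we determine the
exact complexity when the input is a Fischer cover.
\end{itemize}
\end{rmks}

\end{document}
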